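\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{introex}[introthm]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{subsection}

\title{Linear Relations among Products of Linear Forms}
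\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider vanishing sums of $r$ products of $d$ linear forms over an arbitrary field. We show that if no proper subsum vanishes, then the factors span a space of dimension at most $d+r-2$, and that this is optimal for all $r$ and $d$. From this we deduce the one-splitting and two-splitting conjectures of Ilten and S\"u\ss{} on linear subspaces of the hypersurface $\sum_i\prod_j x_{ij}=0$. We also solve their problem of characterizing $m$-splitting for every $m$. As further applications, we prove a sharp lower bound for the product rank of a form whose hypersurface is covered by linear spaces, and extend the uniqueness theorems of Kruskal and Lovitz--Petrov from tensors to sums of products of linear forms.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
One measure of the complexity of a form $f$ of degree $d$ is its \emph{product rank} $\pr(f)$, the least number of products of linear forms with sum $f$. The forms of product rank at most $r$ are the linear pullbacks of the equation of the hypersurface
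\[
X_{r,d}=\Big\{\sum_{i=1}^r\prod_{j=1}^d x_{ij}=0\Big\}\subset\PP^{rd-1}.
\]
The geometry of $X_{r,d}$ therefore constrains all such forms. This paper concerns the linear subspaces of $X_{r,d}$ or, equivalently, the linear relations among products of linear forms.

Ilten and S\"u\ss{} \cite{IS} studied the Fano scheme $\bF_k(X_{r,d})$ of $k$-planes in $X_{r,d}$, following a computation of Ilten and Teitler \cite{IT}. They call $\bF_k(X_{r,d})$ \emph{$m$-split} if on each such plane, some non-empty subsum of at most $m$ of the $r$ monomials vanishes identically. For $r\geq2$ and $d\geq 3$ they made two conjectures \cite[Conjectures 1.2 and 1.3]{IS}:
\begin{enumerate}
\item $\bF_k(X_{r,d})$ is one-split exactly when $k\geq rd/2$ for $r$ even, and exactly when $k\geq (r-1)d/2+1$ for $r$ odd;
\item if $r$ is even and $k\geq rd/2-1$, then $\bF_k(X_{r,d})$ is two-split.
\end{enumerate}
They proved these for $r\leq 6$ and for $d=4$. They also raised the problem of characterizing $m$-splitting in general, without conjecturing an answer.

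All of our results come from one inequality, which holds over any field.

\begin{introthm}[See Theorem \ref{thm:main} and Corollary \ref{cor:minimal}]\label{intro:main}
Let $T_1,\ldots,T_r$ be non-zero products of $d$ linear forms. If $T_1+\cdots+T_r=0$ and no non-empty proper subsum vanishes, then the linear factors of the $T_i$ span a space of dimension at most $d+r-2$. Equality occurs for all $r\geq2$ and $d\geq1$.
\end{introthm}

Theorem \ref{thm:main} is more precise. It replaces $d$ by the dimension of the span of the factors of any one $T_i$, and $r-2$ by the transcendence degree of the field generated by the ratios $T_i/T_j$. For the proof, we choose a valuation that is trivial on this field and takes many different values on the factors. We then show that every $T_i$ has a factor with each of these values.

Applying the inequality to the restriction of the equation of $X_{r,d}$ to a plane, we determine all the splitting thresholds.

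\begin{introthm}[See Theorem \ref{thm:split} and Corollary \ref{cor:conj}]\label{intro:split}
Work over an algebraically closed field, and let $d\geq3$ and $1\leq m<r$. Then $\bF_k(X_{r,d})$ is $m$-split if and only if
\[
k\geq r+\Big\lfloor\frac{r}{m+1}\Big\rfloor(d-2).
\]
In particular, both conjectures of Ilten and S\"u\ss{} hold in every characteristic.
\end{introthm}

We also classify the planes of largest dimension that lie in no coordinate hyperplane (Theorem \ref{thm:extremal}).

The conjectures were motivated in part by lower bounds for product rank. Here the inequality gives more than one- and two-splitting do. A form is \emph{concise} if no linear change of coordinates eliminates one of its variables.

\begin{introthm}[See Theorem \ref{thm:rank}]\label{intro:rank}
Let $f$ be a concise irreducible form of degree $d\geq2$ over an algebraically closed field. If the hypersurface $f=0$ is covered by $k$-planes, then
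\[
\pr(f)\geq k-d+3.
\]
\end{introthm}

This bound is attained for every degree $d\geq 2$ and every product rank $r\geq 2$. It shows that the $4\times4$ determinant has product rank at least $10$ and the $6\times 6$ Pfaffian at least $9$; the bound obtained in \cite{IS} is $7$ in both cases. Our last application is a criterion for a sum of products to be the unique shortest decomposition of a form (Theorem \ref{thm:kruskal}).

Theorem \ref{intro:main} has two main predecessors. The first is the splitting theorem of Lovitz and Petrov \cite{LP}, which they used to generalize Kruskal's theorem \cite{Kruskal}. It gives the same inequality for product tensors, that is, when the variables are divided into $d$ groups and each $T_i$ has one factor in each group. Their proof is an induction on the number of groups. For arbitrary products there are no such groups, and our valuation supplies a substitute. The second is the theory of rank bounds for depth-three identities, begun by Dvir and Shpilka \cite{DS}. Saxena and Seshadhri \cite{SS} showed that the factors of the $T_i$ can be matched modulo a space of linear forms of dimension $O(r^2)$, which gives the bound $d+O(r^2)$ in Theorem \ref{intro:main}. That literature mainly seeks bounds that are nearly independent of $d$ when the $T_i$ have no common factor, a question we do not address. There are also counterparts for Grassmannians: Bastianelli and Picoco \cite[Theorem 2.5]{BP} prove an inequality of the same shape for linear spaces in special position, and Taveira Blomenhofer and Lovitz \cite{BL} prove a Kruskal theorem for skew decompositions.

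We fix notation and construct the valuations we need in \S\ref{sec:prelim}. The inequality is proved in \S\ref{sec:bound}. We treat Fano schemes in \S\ref{sec:fano} and product rank in \S\ref{sec:rank}. The following example, to which we return several times, is the smallest case of the conjectures not covered by $r\leq 6$ or $d=4$.

\begin{introex}[A cubic in $\PP^{20}$]\label{ex:intro}
By Theorem \ref{intro:split}, the scheme $\bF_k(X_{7,3})$ is one-split exactly for $k\geq10$, two-split exactly for $k\geq9$, and three-split exactly for $k\geq8$. To see that $\bF_9(X_{7,3})$ is not one-split, start from the identity
\[
u_1(u_2-u_3)+u_2(u_3-u_1)+u_3(u_1-u_2)=0.
\]
Multiply it by a new variable $y$, and add $a_1a_2a_3-a_1a_2a_3$ and $b_1b_2b_3-b_1b_2b_3$. The result is a vanishing sum of seven cubic products in ten variables. Its $21$ factors parametrize a $9$-plane in $X_{7,3}$ that lies in no coordinate hyperplane. Examples \ref{ex:valuation} and \ref{ex:seven} continue this discussion.
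\end{introex}

\section{Preliminaries}\label{sec:prelim}
\subsection{Products and Relations}
Let $\KK$ be a field and $V$ a finite-dimensional $\KK$-vector space, whose elements we call linear forms. A \emph{product of degree $d\geq 1$} is an element $T=\ell_1\cdots\ell_d$ of the polynomial ring $\Sym V$ with all $\ell_j\in V\setminus\{0\}$. In particular, products are non-zero. The \emph{factors} $\ell_j$ are determined by $T$ up to order and scaling. For products $T_1,\ldots,T_r$, we write
\[
\langle T_1,\ldots,T_r\rangle\subseteq V
\]
for the span of all their factors. The linear span of the polynomials themselves is written $\spn(T_1,\ldots,T_r)$.

\begin{defn}[Minimal relations and connected families]
Let $T_1,\ldots,T_r$ be products of degree $d$, with repetitions allowed.
\begin{enumerate}
\item An identity $T_1+\cdots+T_r=0$ is a \emph{minimal relation} if $\sum_{i\in I}T_i\neq0$ for every non-empty proper subset $I$ of $\{1,\ldots,r\}$.
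\item The family $T_1,\ldots,T_r$ is \emph{connected} if
\[
\spn(T_i:i\in I)\cap\spn(T_i:i\notin I)\neq0
\]
for every non-empty proper subset $I$ of $\{1,\ldots,r\}$.
\end{enumerate}
\end{defn}

The terms of a minimal relation form a connected family, since $\sum_{i\in I}T_i$ is a non-zero element of the intersection above.

Given any vanishing sum of products, we may repeatedly remove a non-empty vanishing subsum with as few terms as possible. This partitions the terms into minimal relations, which we call \emph{blocks}. Every block has at least two terms. The partition need not be unique, and we simply choose one.

\subsection{Valuations}
Let $F$ be the fraction field of $\Sym V$. By a \emph{valuation} we mean a homomorphism $\nu:F^*\to\QQ$ that vanishes on $\KK^*$ and satisfies $\nu(g+h)\geq\min\{\nu(g),\nu(h)\}$, where $\nu(0)=\infty$. It is \emph{trivial} on a subfield $E$ if it vanishes on $E^*$.

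We use two standard facts, see \cite[Chapter XII, \S4]{Lang}. First, a sum in which exactly one term has the smallest value is non-zero. Hence non-zero elements with pairwise distinct values are linearly independent over $\KK$. Second, a $\ZZ$-valued valuation on a field extends to a $\QQ$-valued valuation on any finite extension.

\begin{lemma}\label{lemma:valuation}
Let $\KK\subseteq E\subseteq F$ be a subfield, and let $\mathcal L\subset V\setminus\{0\}$ be a finite set spanning $V$. There is a valuation on $F$ that is trivial on $E$ and takes at least $\dim V-\trdeg_\KK E$ distinct values on $\mathcal L$.
\end{lemma}
\begin{proof}
Put $s=\dim V-\trdeg_\KK E=\trdeg_EF$. Since $F=E(\mathcal L)$, the set $\mathcal L$ contains a transcendence basis $z_1,\ldots,z_s$ of $F$ over $E$. On the polynomial ring $E[z_1,\ldots,z_s]$, define
\[
\nu\Big(\sum_u c_uz^u\Big)=\min\{u_1+2u_2+\cdots+su_s : c_u\neq0\}.
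\]
This induces a valuation on $E(z_1,\ldots,z_s)$ that is trivial on $E$ and has $\nu(z_j)=j$. The field $F$ is a finite extension of $E(z_1,\ldots,z_s)$, so $\nu$ extends to $F$.
\end{proof}

\section{The Span of the Factors}\label{sec:bound}
\subsection{The Dimension Bound}
The \emph{ratio field} of a family of products $T_1,\ldots,T_r$ is
\[
E=\KK(T_2/T_1,\ldots,T_r/T_1)\subseteq F.
\]
Its transcendence degree is the dimension of the image of the rational map $(T_1:\cdots:T_r)$.

\begin{thm}\label{thm:main}
Let $T_1,\ldots,T_r$ be a connected family of products of degree $d$, with ratio field $E$. Then
\[
\dim\langle T_1,\ldots,T_r\rangle\leq\min_i\dim\langle T_i\rangle+\trdeg_\KK E.
\]
In particular,
\[
\dim\langle T_1,\ldots,T_r\rangle\leq d+\dim\spn(T_1,\ldots,T_r)-1.
\]
\end{thm}
\noindent The proof is given in \S\ref{sec:types}.

\begin{cor}\label{cor:minimal}
If $T_1+\cdots+T_r=0$ is a minimal relation among products of degree $d$, then $\dim\langle T_1,\ldots,T_r\rangle\leq d+r-2$.
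\end{cor}
\begin{proof}
The family is connected, and its linear span has dimension at most $r-1$.
\end{proof}

\begin{ex}[Sharpness]\label{ex:sharp}
Let $r\geq2$, and let $y_1,\ldots,y_{d-1},z_1,\ldots,z_{r-1}$ be independent variables. Put $z_r=-(z_1+\cdots+z_{r-1})$ and $T_i=y_1\cdots y_{d-1}z_i$. Any $r-1$ of the $z_i$ are linearly independent, so $T_1+\cdots+T_r=0$ is a minimal relation. Its factors span a space of dimension $d+r-2$.
\end{ex}

\begin{rem}\label{rem:LP}
Suppose that $V=V_1\oplus\cdots\oplus V_d$. Multiplication embeds $V_1\otimes\cdots\otimes V_d$ in $\Sym^dV$ and takes product tensors to products. If the $j$th factors of a connected family of product tensors span a space of dimension $n_j$, then Theorem \ref{thm:main} gives
\[
\dim\spn(T_1,\ldots,T_r)\geq1+\sum_{j=1}^d(n_j-1).
\]
This special case is the splitting theorem of Lovitz and Petrov \cite[Theorem 4]{LP}.
\end{rem}

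\subsection{Types of Products}\label{sec:types}
Fix a valuation $\nu$ on $F$, and let $\Gamma\subset\QQ$ be its set of values on $V\setminus\{0\}$. This set has at most $\dim V$ elements.

\begin{defn}[Type of a product]
The \emph{type} of $T=\ell_1\cdots\ell_d$ with respect to $\nu$ is the function
\[
\alpha_T:\Gamma\to\ZZ_{\geq0},\qquad\alpha_T(\gamma)=\#\{j:\nu(\ell_j)=\gamma\}.
\]
The \emph{weight} of a function $\alpha:\Gamma\to\ZZ_{\geq0}$ is $\wt(\alpha)=\sum_{\gamma}\alpha(\gamma)\gamma$.
\end{defn}

The type does not depend on the scaling of the factors, and $\wt(\alpha_T)=\nu(T)$. As in the theory of Gr\"obner degenerations, a relation among products of equal weight induces a relation among the initial forms of each type. The key point is that when $\nu$ is trivial on the ratio field, these induced relations hold for the products themselves.

\begin{prop}\label{prop:types}
Let $T_1,\ldots,T_r$ be products of degree $d$, and suppose that $\nu$ is trivial on their ratio field $E$. If $\sum_ic_iT_i=0$ with $c_i\in\KK$, then for every $\alpha:\Gamma\to\ZZ_{\geq0}$ we have
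\[
\sum_{i:\ \alpha_{T_i}=\alpha}c_iT_i=0.
\]
In particular, if the family is connected, then all the $T_i$ have the same type.
\end{prop}
\begin{proof}
The subspaces $V^{\geq\gamma}=\{\ell\in V:\nu(\ell)\geq\gamma\}$ form a filtration of $V$. Choose a splitting $V=\bigoplus_{\gamma\in\Gamma}V_\gamma$, so that $V^{\geq\gamma}=\bigoplus_{\gamma'\geq\gamma}V_{\gamma'}$. Every non-zero element of $V_\gamma$ has value $\gamma$. We obtain a multigrading
\[
\Sym V=\bigoplus_\alpha S_\alpha,\qquad S_\alpha=\bigotimes_{\gamma\in\Gamma}\Sym^{\alpha(\gamma)}V_\gamma.
\]
Each element of $S_\alpha$ is a sum of monomials of value $\wt(\alpha)$, and so has value at least $\wt(\alpha)$.

Since $T_i/T_1\in E^*$, all the $T_i$ have the same value $w$. Put
\[
S_{>w}=\bigoplus_{\wt(\alpha)>w}S_\alpha.
\]
Every element of $S_{>w}$ has value greater than $w$. A linear form of value $\gamma$ is the sum of an element of $V_\gamma$ and an element of $\bigoplus_{\gamma'>\gamma}V_{\gamma'}$. Decomposing each factor of $T_i$ in this way and expanding gives
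\[
T_i=T_i^0+R_i,\qquad T_i^0\in S_{\alpha_{T_i}},\quad R_i\in S_{>w}.
\]

Let $\alpha$ be the type of one of the $T_i$, and put $I=\{i:\alpha_{T_i}=\alpha\}$. As $\wt(\alpha)=w$, none of the $R_i$ has a component in $S_\alpha$. The component of $\sum_ic_iT_i=0$ in $S_\alpha$ is therefore $\sum_{i\in I}c_iT_i^0=0$. It follows that
\[
g:=\sum_{i\in I}c_iT_i=\sum_{i\in I}c_iR_i\in S_{>w},
\]
so $\nu(g/T_1)>0$. But $g/T_1$ lies in $E$, on which $\nu$ is trivial. Hence $g=0$, which proves the first claim.

The first claim implies that $\spn(T_i:i\in I)\cap\spn(T_i:i\notin I)=0$. For a connected family, this forces $I=\{1,\ldots,r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $V=\langle T_1,\ldots,T_r\rangle$. By Lemma \ref{lemma:valuation}, there is a valuation $\nu$ that is trivial on $E$ and takes at least $s=\dim V-\trdeg_\KK E$ distinct values on the factors of $T_1,\ldots,T_r$. By Proposition \ref{prop:types}, all the $T_i$ have the same type. Thus each $T_i$ has $s$ factors with pairwise distinct values. These factors are linearly independent, so $s\leq\dim\langle T_i\rangle$ for every $i$. This is the first inequality.

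For the second, extend $T_1$ to a basis $T_1,g_2,\ldots,g_n$ of $\spn(T_1,\ldots,T_r)$. Then $E=\KK(g_2/T_1,\ldots,g_n/T_1)$, so $\trdeg_\KK E\leq n-1$. Since $\dim\langle T_i\rangle\leq d$, the second inequality follows from the first.
\end{proof}

\begin{ex}\label{ex:valuation}
Consider the three products $T_i=u_i(u_{i+1}-u_{i+2})$ from Example \ref{ex:intro}, with indices modulo $3$. Their ratio field is $E=\KK(T_2/T_1)$. Let $\nu$ be the order of vanishing along the line $u_1=u_2=u_3$ in affine three-space. On the exceptional divisor of the blowup of this line, $T_2/T_1$ restricts to the non-constant function $(u_3-u_1)/(u_2-u_3)$. Hence $\nu$ is trivial on $E$. We have $\nu(u_i)=0$ and $\nu(u_i-u_j)=1$ for $i\neq j$, so each $T_i$ has one factor of value $0$ and one of value $1$. Theorem \ref{thm:main} is an equality here: $3=2+1$.
\end{ex}

\subsection{Relations with Three Terms}
For $r=3$, the two relations seen so far account for all cases of equality in Corollary \ref{cor:minimal}.

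\begin{prop}\label{prop:three}
Let $T_1+T_2+T_3=0$ be a relation among products of degree $d$ with $\dim\langle T_1,T_2,T_3\rangle=d+1$. Then one of the following holds for some $c\in\KK^*$.
\begin{enumerate}
\item\label{item:linear} There are independent linear forms $y_1,\ldots,y_{d-1},z_1,z_2$ such that $T_i=c\,y_1\cdots y_{d-1}z_i$, where $z_3=-z_1-z_2$.
\item\label{item:conic} There are independent linear forms $y_1,\ldots,y_{d-2},u_1,u_2,u_3$ such that $T_i=c\,y_1\cdots y_{d-2}\,u_i(u_{i+1}-u_{i+2})$, with indices modulo $3$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $T_i=gU_i$, where $g$ is the greatest common divisor of the $T_i$, and let $e=\deg U_i$. Then $e\geq1$, since otherwise the factors would span a space of dimension at most $d$. The $U_i$ are pairwise coprime and form a minimal relation. By Corollary \ref{cor:minimal}, the space $W=\langle U_1,U_2,U_3\rangle$ has dimension at most $e+1$. Our hypothesis forces $\dim W=e+1$, and the $d-e$ factors of $g$ must be independent modulo $W$. If $e=1$, we are in case (\ref{item:linear}).

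Suppose that $e\geq2$. The ratio field of the $U_i$ has transcendence degree at most one. Applying Lemma \ref{lemma:valuation} and Proposition \ref{prop:types} in $\Sym W$, we find a valuation and values $\gamma_1<\cdots<\gamma_e$ such that each $U_i$ has exactly one factor of each value. Let $W_j$ be the span of those factors of $U_1,U_2,U_3$ whose value is at least $\gamma_j$. All elements of $W_j$ have value at least $\gamma_j$, so
\[
W_e\subsetneq W_{e-1}\subsetneq\cdots\subsetneq W_1=W.
\]
Coprimality gives $\dim W_e\geq2$. Hence each inclusion has codimension one, and we may write $W=W_2\oplus\KK v$.

The factor of $U_i$ of value $\gamma_1$ does not lie in $W_2$. Thus $U_i=u_iQ_i$ with $u_i\in v+W_2$ and $Q_i\in\Sym^{e-1}W_2$. The coefficient of $v$ in $\sum U_i=0$ is $\sum Q_i=0$. Eliminating $Q_3$, we obtain
\[
(u_1-u_3)Q_1=(u_3-u_2)Q_2.
\]
As the $U_i$ are pairwise coprime, the $u_i$ are distinct and $Q_1$ divides $u_2-u_3$. Therefore $e=2$ and $Q_i=c'(u_{i+1}-u_{i+2})$ for a constant $c'$ independent of $i$. The $u_i$ then span the three-dimensional space $W$, and we are in case (\ref{item:conic}).
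\end{proof}

\begin{question}
Which minimal relations with $r\geq4$ terms attain equality in Corollary \ref{cor:minimal}?
\end{question}

\section{Splitting in Fano Schemes}\label{sec:fano}
\subsection{From Planes to Relations}
In this section, $\KK$ is algebraically closed, $r\geq2$, $d\geq3$ and $k\geq 0$.

Let $L\subset X_{r,d}$ be a $k$-plane and $V$ the $(k+1)$-dimensional space of linear forms on $L$. The restrictions $\ell_{ij}\in V$ of the coordinates $x_{ij}$ span $V$, and
\begin{equation}\label{eqn:plane}
T_1+\cdots+T_r=0,\qquad\text{where }T_i=\ell_{i1}\cdots\ell_{id}.
\end{equation}
Conversely, linear forms $\ell_{ij}$ that span a space of dimension $k+1$ and satisfy \eqref{eqn:plane} parametrize a $k$-plane in $X_{r,d}$. All the $T_i$ are non-zero if and only if $L$ lies in no coordinate hyperplane.

\begin{defn}[{\cite[Definition 1.1]{IS}}]
For $\lambda\geq1$, a \emph{$\lambda$-splitting} of $L$ is a set $I\subseteq\{1,\ldots,r\}$ of size $\lambda$ with $\sum_{i\in I}T_i=0$. The Fano scheme $\bF_k(X_{r,d})$ is \emph{$m$-split} if each $k$-plane in $X_{r,d}$ has a $\lambda$-splitting with $\lambda\leq m$.
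\end{defn}

\begin{lemma}\label{lemma:blocks}
Suppose that $L$ lies in no coordinate hyperplane, and partition \eqref{eqn:plane} into $t$ blocks. Then
\[
k+1\leq r+t(d-2).
\]
If equality holds, then each block attains equality in Corollary \ref{cor:minimal}, and $V$ is the direct sum of the spans of the factors of the blocks.
\end{lemma}
\begin{proof}
Let $I_1,\ldots,I_t$ be the index sets of the blocks. The space $V$ is the sum of the subspaces $\langle T_i:i\in I_b\rangle$. By Corollary \ref{cor:minimal},
\[
k+1\leq\sum_{b=1}^t\dim\langle T_i:i\in I_b\rangle\leq\sum_{b=1}^t(d+\#I_b-2)=r+t(d-2).
\]
Both claims follow.
\end{proof}

\subsection{The Splitting Thresholds}
Every plane has an $r$-splitting, so only the range $m<r$ is of interest.

\begin{thm}\label{thm:split}
Let $1\leq m<r$ and put $q=\lfloor r/(m+1)\rfloor$. Then $\bF_k(X_{r,d})$ is $m$-split if and only if $k\geq r+q(d-2)$.
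\end{thm}
\begin{proof}
Suppose that a $k$-plane $L$ has no $\lambda$-splitting with $\lambda\leq m$. Then all the $T_i$ are non-zero, and each block of \eqref{eqn:plane} has at least $m+1$ terms. There are thus at most $q$ blocks, and Lemma \ref{lemma:blocks} gives $k<r+q(d-2)$.

For the converse, we extend the construction given for $m=1$ in \cite[Example 3.1]{IS}. Write $r=r_1+\cdots+r_q$ with all $r_b\geq m+1$. For each $b$, take the relation of Example \ref{ex:sharp} with $r_b$ terms, using disjoint sets of variables for different $b$. The sum of these $q$ relations defines a plane $L_0\subset X_{r,d}$ of dimension $r+q(d-2)-1$.

Since the variables are disjoint and each of the $q$ relations is minimal, a subsum vanishes on $L_0$ only if it is a union of some of these relations. In particular, no non-empty subsum with at most $m$ terms vanishes on $L_0$. As $\KK$ is infinite, there is a point $P\in L_0$ at which none of these finitely many subsums vanishes. For $k<r+q(d-2)$, any $k$-plane $L$ with $P\in L\subseteq L_0$ has no $\lambda$-splitting with $\lambda\leq m$.
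\end{proof}

\begin{cor}[The conjectures of Ilten and S\"u\ss{}]\label{cor:conj}
Let $r\geq2$ and $d\geq3$.
\begin{enumerate}
\item The scheme $\bF_k(X_{r,d})$ is one-split if and only if
\[
k\geq\begin{cases}rd/2& r\text{ even},\\ (r-1)d/2+1& r\text{ odd}.\end{cases}
\]
\item If $r$ is even and $k\geq rd/2-1$, then $\bF_k(X_{r,d})$ is two-split.
\end{enumerate}
\end{cor}
\begin{proof}
The first claim is Theorem \ref{thm:split} with $m=1$. The second is trivial for $r=2$. For even $r\geq4$ we have $\lfloor r/3\rfloor\leq r/2-1$, so
\[
r+\lfloor r/3\rfloor(d-2)\leq rd/2-(d-2)\leq rd/2-1.
\]
Now apply Theorem \ref{thm:split} with $m=2$.
\end{proof}

\begin{rem}
The conjectured bound for two-splitting is not optimal for large $r$. For fixed $d$, the true threshold is asymptotic to $r(d+1)/3$ rather than $rd/2$.
\end{rem}

\subsection{The Largest Planes Meeting the Torus}
By Corollary \ref{cor:conj}, the largest dimension of a plane in $X_{r,d}$ that lies in no coordinate hyperplane is
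\[
k_0=r+\lfloor r/2\rfloor(d-2)-1.
\]

\begin{thm}\label{thm:extremal}
Let $L\subset X_{r,d}$ be a $k_0$-plane that lies in no coordinate hyperplane. Then in a suitable basis of $V$, the relation \eqref{eqn:plane} is a sum of $\lfloor r/2\rfloor$ blocks in disjoint sets of variables.
\begin{enumerate}
\item If $r$ is even, every block has the form $y_1\cdots y_d-y_1\cdots y_d=0$.
\item If $r$ is odd, one block is as in Proposition \ref{prop:three}, and all the others have the form $y_1\cdots y_d-y_1\cdots y_d=0$.
\end{enumerate}
\end{thm}
\begin{proof}
There are at most $\lfloor r/2\rfloor$ blocks. As $d\geq3$, Lemma \ref{lemma:blocks} shows that there are exactly this many, and that we are in the case of equality. So all blocks have two terms, apart from one block with three terms when $r$ is odd. A block $T-T=0$ attains equality in Corollary \ref{cor:minimal} exactly when the factors of $T$ are independent. The block with three terms is described by Proposition \ref{prop:three}.
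\end{proof}

\begin{cor}
Let $r=2n$. The Fano scheme $\bF_{nd-1}(X_{r,d})$ has exactly
\[
\frac{(2n)!}{2^n\,n!}\,(d!)^n
\]
irreducible components whose general plane lies in no coordinate hyperplane. Each has dimension $n(d-1)$.
\end{cor}
\begin{proof}
Choose a partition of $\{1,\ldots,r\}$ into pairs, and a permutation $\sigma\in S_d$ for each pair $a<b$. For each pair, impose equations
\[
x_{b\sigma(j)}=c_{aj}x_{aj}\quad(1\leq j\leq d),\qquad\text{where }c_{a1}\cdots c_{ad}=-1.
\]
As the $c_{aj}$ vary, we obtain an irreducible family of $(nd-1)$-planes in $X_{r,d}$ of dimension $n(d-1)$. By Theorem \ref{thm:extremal}, the union of these families is the open set of planes lying in no coordinate hyperplane. The pairs and permutations record which coordinates are proportional on the plane, so different choices give disjoint families. Since all the families have the same dimension, their closures are distinct irreducible components.
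\end{proof}

\begin{ex}\label{ex:seven}
For $X_{7,3}$ we have $k_0=9$. By Theorem \ref{thm:extremal}, a $9$-plane lying in no coordinate hyperplane has two blocks with two terms and one block with three terms. The plane of Example \ref{ex:intro} corresponds to case (\ref{item:conic}) of Proposition \ref{prop:three}. The only other possibility for the last block is $y_1y_2z_1+y_1y_2z_2-y_1y_2(z_1+z_2)=0$.
\end{ex}

\section{Product Rank}\label{sec:rank}
\subsection{Hypersurfaces Covered by Planes}
The idea of bounding $\pr(f)$ by restricting a decomposition of $f$ to the planes in its hypersurface is due to \cite{IT,IS}. We will choose the plane so that the restricted relation is minimal. Recall that $f\in\Sym^dV$ is \emph{concise} if it does not lie in $\Sym^dW$ for any proper subspace $W\subset V$.

\begin{thm}\label{thm:rank}
Let $\KK$ be algebraically closed, and let $f\in\Sym^dV$ be concise and irreducible, with $d\geq2$. Let $Y$ be the projective hypersurface $f=0$. If the union of the $k$-planes in $Y$ is dense in $Y$, then $\pr(f)\geq k-d+3$.
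\end{thm}
\begin{proof}
Write $f=T_1+\cdots+T_r$ with $r=\pr(f)$. Since $f$ is irreducible, $r\geq2$. Since $f$ is concise, $\langle T_1,\ldots,T_r\rangle=V$.

Let $I$ be a non-empty proper subset of $\{1,\ldots,r\}$, and put $f_I=\sum_{i\in I}T_i$. Suppose that $f_I$ vanishes on $Y$. Then $f_I=cf$ for some $c\in\KK$. If $c\neq0$, then $f=c^{-1}f_I$ is a sum of $\#I$ products. If $c=0$, then $f$ is a sum of $r-\#I$ products. Both contradict $r=\pr(f)$.

The points at which no such $f_I$ vanishes therefore form a non-empty open subset of the irreducible variety $Y$. Some $k$-plane $L\subseteq Y$ meets this subset. The restrictions of the $T_i$ to $L$ are then non-zero and form a minimal relation. Their factors span the space of linear forms on $L$, so Corollary \ref{cor:minimal} gives $k+1\leq d+r-2$.
\end{proof}

\begin{ex}[Sharpness]
Let $f$ be the equation of $X_{r,d}$, with $r,d\geq2$. It is concise and irreducible. Let $(p_{ij})$ be a point of $X_{r,d}$ with all coordinates non-zero. It lies on the plane in $X_{r,d}$ given by
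\[
x_{ij}=p_{ij}y_j\quad(j<d),\qquad x_{id}=z_i,\qquad\text{where }\sum_{i=1}^rp_{i1}\cdots p_{i,d-1}z_i=0.
\]
This plane has dimension $k=d+r-3$. Theorem \ref{thm:rank} thus gives the exact value $\pr(f)=r$.
\end{ex}

Let $\det_n$ be the determinant of a generic $n\times n$ matrix, and $\Pf_{2n}$ the Pfaffian of a generic alternating $2n\times2n$ matrix.

\begin{cor}\label{cor:det}
Over any field and for all $n\geq2$,
\[
\pr({\det}_n)\geq n^2-2n+2\qquad\text{and}\qquad\pr(\Pf_{2n})\geq2n^2-4n+3.
\]
\end{cor}
\begin{proof}
Product rank cannot increase under field extension, so we may assume that $\KK$ is algebraically closed. Let $f$ be either form; it is irreducible of degree $n$. If $f$ were not concise, there would be a non-zero matrix $A$ with $f(B+A)=f(B)$ for all $B$, where the matrices are alternating in the Pfaffian case. Putting $A$ in normal form, we find a singular $B$ for which $B+A$ is invertible, a contradiction.

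A matrix with $f=0$ has a non-zero vector $v$ in its kernel, and $f$ vanishes on the vector space of all matrices annihilating $v$. This space has dimension $k+1=n(n-1)$ for the determinant and $k+1=\binom{2n-1}{2}$ for the Pfaffian. Now apply Theorem \ref{thm:rank}.
\end{proof}

\begin{rem}
For $n=3,\ldots,7$, the bounds for the determinant are $5$, $10$, $17$, $26$ and $37$. The first recovers the lower bound of \cite{IT}. The method of partial derivatives \cite{NW} gives $\pr(\det_n)\geq\binom{n}{\lfloor n/2\rfloor}$, which is weaker in this range but stronger for $n\geq8$.
\end{rem}

\subsection{Uniqueness of Decompositions}
We return to an arbitrary field $\KK$. Lovitz and Petrov deduce their uniqueness criterion for tensors \cite[Theorem 2]{LP} from their splitting theorem. With Corollary \ref{cor:minimal} in its place, their argument applies to all products.

\begin{thm}\label{thm:kruskal}
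Let $T_1,\ldots,T_r$ be products of degree $d$ such that
\[
\dim\langle T_i:i\in I\rangle\geq d+2\cdot\#I-1
\]
for every $I\subseteq\{1,\ldots,r\}$ with $\#I\geq2$. Then $f=T_1+\cdots+T_r$ has product rank $r$. Up to the order of the terms, this is the only way to write $f$ as a sum of $r$ products of degree $d$.
\end{thm}
\begin{proof}
Suppose that $f=U_1+\cdots+U_s$ with $0\leq s\leq r$, and partition $\sum T_i-\sum U_j=0$ into blocks. Consider a block with $a$ terms $T_i$ and $b$ terms $-U_j$. If $a\geq2$, then Corollary \ref{cor:minimal} gives $d+2a-1\leq d+a+b-2$, so $b>a$. If $a\leq1$, then $a+b\geq2$ gives $b\geq a$, with equality only when $a=b=1$. Summing over the blocks and using $s\leq r$, we see that every block has $a=b=1$.
\end{proof}

\begin{rem}
For product tensors, the hypothesis of Theorem \ref{thm:kruskal} is exactly that of \cite[Theorem 2]{LP}; see Remark \ref{rem:LP}. The conclusion is stronger, since the competing products may mix the groups of variables. In particular, tensor rank and product rank agree for every tensor satisfying Kruskal's condition.

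The hypothesis cannot be weakened by one. For $d\geq 2$, the products $T_i=y_1\cdots y_{d-2}v_iw_i$ in independent variables have $\dim\langle T_i:i\in I\rangle=d+2\cdot\#I-2$. When $r\geq2$, their sum has a second decomposition, because $v_1w_1+v_2w_2=(v_1+v_2)w_1+v_2(w_2-w_1)$.
\end{rem}

Ilten and S\"u\ss{} approached their conjectures through an auxiliary statement, called property $C^d_m$, which they proved for $m\leq2$ and for $d\leq4$ \cite[Definition 1.5 and Theorem 1.8]{IS}. A similar count of blocks establishes it in general.

\begin{prop}[Property $C^d_m$]
Let $d\geq2$ and $m\geq 1$. Let $\mathbf x_0,\ldots,\mathbf x_m$ be pairwise coprime squarefree monomials with $\deg\mathbf x_i+\deg\mathbf x_j\geq d+2$ for $i\neq j$. For each $i$, let $T_i$ be a product of degree $d$ divisible by $\mathbf x_i$. Then $T_0+\cdots+T_m$ is not a sum of $m$ or fewer products of degree $d$.
\end{prop}
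\begin{proof}
Suppose that $\sum_{i=0}^mT_i=\sum_{j=1}^sU_j$ with $0\leq s\leq m$. Some block of $\sum T_i-\sum U_j=0$ has $a$ terms $T_i$ and $b<a$ terms $-U_j$. Since $a+b\geq2$, we have $a\geq2$. Averaging the degree condition over pairs shows that the corresponding $a$ monomials $\mathbf x_i$ involve at least $a(d+2)/2$ variables. All of these variables are factors in the block, so Corollary \ref{cor:minimal} gives
\[
a(d+2)/2\leq d+a+b-2\leq d+2a-3.
\]
This rearranges to $(a-2)(d-2)\leq-2$, which is impossible.
\end{proof}

\begin{thebibliography}{NW97}

\bibitem[BP22]{BP}
F.~Bastianelli and N.~Picoco, \emph{Covering gonality of symmetric products of curves and Cayley--Bacharach condition on Grassmannians}, arXiv:2208.00990, 2022.

\bibitem[DS07]{DS}
Z.~Dvir and A.~Shpilka, \emph{Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits}, SIAM J. Comput. \textbf{36} (2007), no.~5, 1404--1434.

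\bibitem[IS16]{IS}
N.~Ilten and H.~S\"u\ss{}, \emph{Fano schemes for generic sums of products of linear forms}, arXiv:1610.06770, 2016.

\bibitem[IT16]{IT}
N.~Ilten and Z.~Teitler, \emph{Product ranks of the $3\times3$ determinant and permanent}, Canad. Math. Bull. \textbf{59} (2016), no.~2, 311--319.

\bibitem[Kru77]{Kruskal}
J.~B. Kruskal, \emph{Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics}, Linear Algebra Appl. \textbf{18} (1977), no.~2, 95--138.

\bibitem[Lan02]{Lang}
S.~Lang, \emph{Algebra}, third ed., Graduate Texts in Mathematics, vol. 211, Springer, New York, 2002.

\bibitem[LP23]{LP}
B.~Lovitz and F.~Petrov, \emph{A generalization of Kruskal's theorem on tensor decomposition}, Forum Math. Sigma \textbf{11} (2023), e27. Theorem numbers refer to arXiv:2103.15633.

\bibitem[NW97]{NW}
N.~Nisan and A.~Wigderson, \emph{Lower bounds on arithmetic circuits via partial derivatives}, Comput. Complexity \textbf{6} (1996/97), no.~3, 217--234.

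\bibitem[SS13]{SS}
N.~Saxena and C.~Seshadhri, \emph{From Sylvester--Gallai configurations to rank bounds: improved blackbox identity test for depth-3 circuits}, J. ACM \textbf{60} (2013), no.~5, Art.~33.

\bibitem[TL26]{BL}
A.~Taveira Blomenhofer and B.~Lovitz, \emph{Border rank $=$ rank for Kruskal tensors and a Kruskal's theorem for skew decompositions}, arXiv:2608.21562, 2026.

\end{thebibliography}
\end{document}
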